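\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\APAL}{\mathcal{APAL}}
\newcommand{\GAL}{\mathcal{GAL}}
\newcommand{\CAL}{\mathcal{CAL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hK}{\hat K}
\newcommand{\coal}[1]{\langle\![#1]\!\rangle}
\newcommand{\go}{\mathsf{go}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\intact}{\mathsf{intact}}
\newcommand{\legal}{\mathsf{legal}}
\newcommand{\hsh}{\mathrel{\#}}
\DeclareMathOperator{\qd}{qd}
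\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\beh}{beh}
\DeclareMathOperator{\port}{port}

\title{The Expressive Power of Nested Announcement Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the expressive power of logics with quantified announcements depends on the use of their quantifiers. We prove that the alternation hierarchies of arbitrary public announcement logic and group announcement logic are strict at every level, even though knowledge operators may stand freely between the quantifiers. We also prove that the quantifier depth hierarchies of these logics and of coalition announcement logic are strict. All separations are unconditional, and they hold on finite S5 models with two agents.
\end{abstract}

\section{Introduction}

What people know depends on what they have been told, and many questions about communication ask whether a suitable thing can be said at all. The designer of a protocol wants a message that informs the receiver and leaves an eavesdropper ignorant. A negotiator wants a statement that achieves her aim whatever the other side replies. The public announcement logic of Plaza \cite{plaza} describes the effect of a given announcement, and it is no more expressive than epistemic logic. To speak about the existence of announcements, Balbiani et al.\ \cite{apal} introduced \emph{arbitrary public announcement logic}, $\APAL$. Its formula $\Diamond\varphi$ says that $\varphi$ holds after some truthful announcement.

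Two variants of this logic take the speakers into account. In \emph{group announcement logic}, $\GAL$ \cite{gal}, the members of a group announce things that they know. In \emph{coalition announcement logic}, $\CAL$ \cite{cal}, the group has to reach its goal whatever the remaining agents announce at the same time.

The three logics have received much attention; see the survey \cite{survey}. They are undecidable \cite{undec,undec2}, they lack the finite model property \cite{fmp}, and their expressive powers have been compared with each other \cite{gal,groups}. Less is known about the structure of each single logic. A formula with $k$ alternating quantifiers describes a conversation of $k$ turns, and one may ask whether long conversations can always be replaced by short ones. For one agent, $\APAL$ collapses to epistemic logic, while for two agents one quantifier is stronger than none \cite{apal}. As far as we know, nothing beyond this first step has been proved. In particular, it has been open whether every formula is equivalent to one without nested quantifiers.

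For monadic second-order logic, Matz, Schweikardt and Thomas \cite{mst} proved that the alternation hierarchy is strict on finite graphs. Their method is to compare growth rates: each alternation costs at most one exponential in the size of an automaton, and suitable formulas force towers of any height. Kuusisto \cite{kuusisto} carried the theorem over to second-order propositional modal logic. These results concern prenex formulas, and they do not apply to $\APAL$. Between announcement quantifiers there may be knowledge operators, which act like first-order quantifiers. The analogous hierarchy for monadic second-order logic is the closed monadic hierarchy of Ajtai, Fagin and Stockmeyer \cite{afs}, whose strictness is, to our knowledge, still open. Moreover, the range of $\Diamond$ depends on bisimilarity, which is not monadic second-order definable. On the other hand, an announcement cannot store a set in a variable. It can only delete worlds.

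In this paper we prove that the alternation hierarchies of $\APAL$ and $\GAL$ are strict at every level, with knowledge operators allowed anywhere at no cost. We also prove that, in each of the three logics, formulas of quantifier depth $k+1$ are more expressive than those of depth $k$. Both results hold on finite S5 models with two agents.

The proofs use a semantical invariant, the dimension of a formula. We glue models from two halves along $n$ equivalence classes, and count the rectangles needed to cover the pairs of halves that satisfy the formula. The dimension obeys compositional estimates. If the neighbourhood of the point of evaluation is kept small, these bound it by a tower of exponentials in $n$ whose height depends only on the alternation level.

We then construct formulas whose dimension exceeds any given tower. They describe a game on two trees that lie arbitrarily far from the point of evaluation. The main difficulty is to check from that distance that a player has deleted only what the rules allow. For this we lay periodically coloured cycles through the model. Such a cycle is intact exactly when some announcement makes its consecutive periods bisimilar, and this can be tested at a single point. The use of announcement quantifiers to test bisimilarity goes back to French and van Ditmarsch \cite{undec}; see also \cite{fmp}.

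\section{Background}

We begin with the three logics and the hierarchies that we separate. We then recall how the quantifiers behave on finite models.

\subsection{Logics with quantified announcements}

We fix a countably infinite set $\Phi$ of proposition symbols and a finite set $A$ of agents that contains two distinct agents $a$ and $b$.

\begin{definition}
Formulas are given by the grammar
\[
\varphi ::= p\mid\neg\varphi\mid(\varphi\wedge\varphi)\mid K_i\varphi\mid\langle\varphi\rangle\varphi\mid Q\varphi ,
\]
where $p\in\Phi$ and $i\in A$. The \emph{quantifier} $Q$ is $\Diamond$ in $\APAL$, it is $\langle G\rangle$ with $G\subseteq A$ in $\GAL$, and it is $\coal G$ with $G\subseteq A$ in $\CAL$. A formula built by the first four rules is \emph{epistemic}. A \emph{$G$-announcement} is a formula $\bigwedge_{i\in G}K_i\psi_i$ with all $\psi_i$ epistemic.
\end{definition}

We use the usual Boolean abbreviations and the duals $\hK_i=\neg K_i\neg$, $[\psi]=\neg\langle\psi\rangle\neg$ and $\Box=\neg\Diamond\neg$.

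A \emph{model} is a triple $M=(W,(\sim_i)_{i\in A},V)$, where each $\sim_i$ is an equivalence relation on $W$ and $V\colon\Phi\to\mathcal P(W)$. We write $M|S$ for the restriction of $M$ to $S\subseteq W$, and $M|\psi$ for its restriction to the worlds that satisfy $\psi$.

\begin{definition}
Proposition symbols and Boolean connectives have their usual semantics. The remaining clauses are as follows.
\begin{itemize}
\item $M,w\models K_i\varphi$ iff $M,u\models\varphi$ for all $u\sim_i w$.
\item $M,w\models\langle\psi\rangle\varphi$ iff $M,w\models\psi$ and $M|\psi,w\models\varphi$.
\item $M,w\models\Diamond\varphi$ iff $M,w\models\langle\psi\rangle\varphi$ for some epistemic $\psi$.
\item $M,w\models\langle G\rangle\varphi$ iff $M,w\models\langle\psi\rangle\varphi$ for some $G$-announcement $\psi$.
\item $M,w\models\coal G\varphi$ iff there is a $G$-announcement $\psi$ true at $w$ such that $M,w\models[\psi\wedge\chi]\varphi$ for all $(A\setminus G)$-announcements $\chi$.
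\end{itemize}
\end{definition}

Note that $\coal A\varphi$ and $\langle A\rangle\varphi$ have the same meaning. From now on \emph{all models are finite}, and two formulas are \emph{equivalent} if they agree on all finite pointed models. This only makes our non-equivalence results stronger. Since restrictions of finite models are finite, replacing a subformula by an equivalent one preserves equivalence.

\subsection{Quantifier depth and alternation}

The \emph{quantifier depth} is defined by $\qd(p)=0$, $\qd(\neg\varphi)=\qd(K_i\varphi)=\qd(\varphi)$, $\qd(Q\varphi)=\qd(\varphi)+1$ and
\[
\qd(\varphi\wedge\psi)=\qd(\langle\psi\rangle\varphi)=\max\{\qd(\varphi),\qd(\psi)\}.
\]

\begin{definition}\label{levels}
Let $\cL$ be $\APAL$ or $\GAL$. The set $\Sigma_0$ consists of the formulas of quantifier depth $0$, and $\Pi_k=\{\neg\varphi\mid\varphi\in\Sigma_k\}$. The set $\Sigma_{k+1}$ is the least set of $\cL$-formulas that contains $\Sigma_k\cup\Pi_k$ and is closed under
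\begin{itemize}
\item $\wedge$, $\vee$, $K_i$ and $\hK_i$,
\item the quantifiers of $\cL$, that is, $\Diamond$ or all $\langle G\rangle$, and
\item $\langle\psi\rangle$ and $[\psi]$ for all $\psi$ with $\qd(\psi)\le k$.
\end{itemize}
\end{definition}

Every formula belongs to some $\Sigma_k$. Already $\Sigma_1$ contains formulas of arbitrary quantifier depth, such as $\Diamond K_a\Diamond K_b\Diamond\cdots p$. Other conventions for announced formulas are discussed in Remark~\ref{conventions}. We define no alternation levels for $\CAL$, as its quantifier already contains an alternation.

\subsection{Bisimulation and announceable sets}

A \emph{bisimulation} on $M$ is a relation $Z$ on $W$ such that related worlds satisfy the same proposition symbols, and whenever $uZu'$, every $\sim_i$-neighbour of either world is $Z$-related to a $\sim_i$-neighbour of the other. We write $\equiv$ for the largest bisimulation. The following form of the Hennessy--Milner theorem is standard; see \cite{brv}.

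\begin{proposition}\label{hm}
A set of worlds of a finite model is defined by an epistemic formula if and only if it is closed under $\equiv$.
\end{proposition}

Let $\cS_*(M)$ be the family of $\equiv$-closed sets. For $G\subseteq A$, let $\cS_G(M)$ be the family of sets $\bigcap_{i\in G}U_i$ in which each $U_i$ is closed under $\equiv$ and $\sim_i$. In particular, $\cS_\emptyset(M)=\{W\}$. By Proposition~\ref{hm}, $\cS_G(M)$ consists of the sets defined by $G$-announcements. Hence all three quantifiers have the form
\begin{equation}\label{general}
\begin{split}
M,w\models Q\varphi\ \Leftrightarrow\ {}&\text{there is $S\in\cS_g(M)$ with $w\in S$ such that}\\
&\text{$M|(S\cap S'),w\models\varphi$ for all $S'\in\cS_{g'}(M)$ with $w\in S'$.}
\end{split}
\end{equation}
Here $(g,g')$ is $(*,\emptyset)$ for $\Diamond$, $(G,\emptyset)$ for $\langle G\rangle$, and $(G,A\setminus G)$ for $\coal G$.

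\section{Split models and dimension}

This section contains the upper bounds. We first show that two players, each holding one half of a model, can evaluate a formula with an amount of communication governed by its quantifier depth. We then define the dimension and bound it in terms of alternation.

Let $\exp_0(x)=x$ and $\exp_{t+1}(x)=2^{\exp_t(x)}$. We denote by $\cE_t$ the class of functions $f$ for which there is a constant $C$ with $f(n)\le\exp_t(n^C)$ for all $n\ge2$. The class $\cE_t$ is closed under sums and products, it is contained in $\cE_{t+1}$, and $f\in\cE_t$ implies $2^f\in\cE_{t+1}$.

\subsection{Evaluating formulas on split models}

We fix a proposition symbol $\mathit{left}$ and two disjoint infinite supplies of \emph{left} and \emph{right} worlds.

\begin{definition}
A \emph{half with $n$ ports} is a possibly empty model $X$ together with pairwise disjoint sets $X(1),\dots,X(n)$, each of which is empty or a $\sim_b$-class. A \emph{left half} consists of left worlds that satisfy $\mathit{left}$, and a \emph{right half} consists of right worlds that do not.

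For a left half $L$ and a right half $R$, the model $L\oplus R$ is their union, with $L(v)$ and $R(v)$ merged into one $\sim_b$-class for each port $v$.
\end{definition}

The restriction $X|S$ has the ports $X(v)\cap S$, so $(L\oplus R)|(S\cup T)=(L|S)\oplus(R|T)$ for $S\subseteq L$ and $T\subseteq R$. Because of the symbol $\mathit{left}$, no world of $L$ is bisimilar to a world of $R$.

We use deterministic two-party protocols \cite{kn}, in which one player is given $L$ and the other $R$. A protocol has \emph{cost} $c$ if all its transcripts have $c$ bits. A player \emph{knows} whatever is determined by his half and the transcript. The \emph{behaviour} $\beh(X)\subseteq\{0,1\}^c$ of a half is the set of words in which every bit of its owner is the one that he would send after the preceding bits. The transcript on $(L,R)$ is the unique element of $\beh(L)\cap\beh(R)$.

\begin{lemma}\label{bisim}
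There is a protocol of cost $c_0(n)=O(n^3)$ after which each player knows the relation $\equiv$ of $L\oplus R$ on his own half.
\end{lemma}

\begin{proof}
For a world $u$ of a half $X$, let $\port(u)=v$ if $u\in X(v)$, and let $\port(u)=0$ if there is no such $v$. Put $X(0)=\emptyset$. For an equivalence relation $\theta$ on $\{0,\dots,n\}$, let $\equiv^X_\theta$ be the largest bisimulation on $X$ that relates only worlds with $\theta$-related ports. Let $F_X(\theta)$ relate $v$ and $v'$ if $X(v)$ and $X(v')$ meet the same $\equiv^X_\theta$-classes. The map $F_X$ is monotone.

Let $\theta_0$ be the total relation, and put $\eta_t=F_L(\theta_t)$ and $\theta_{t+1}=F_R(\eta_t)$. The $\theta_t$ form a decreasing sequence of equivalence relations on $n+1$ points, whence $\theta_{n+1}=\theta_n$. The players send $\eta_0,\theta_1,\eta_1,\dots,\theta_n,\eta_n$ in turn. With $\theta=\theta_n$ and $\eta=\eta_n$ we have $\eta=F_L(\theta)$ and $\theta=F_R(\eta)$. We claim that $\equiv$ is the union $Z$ of $\equiv^L_\theta$ and $\equiv^R_\eta$.

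To see that $Z$ is a bisimulation, let $u\equiv^L_\theta u'$. Neighbours of $u$ in $L$ are matched by the definition of $\equiv^L_\theta$. A neighbour of $u$ in $R$ lies in $R(\port(u))$. The ports of $u$ and $u'$ are related by $F_R(\eta)$, so this neighbour is matched in $R(\port(u'))$. Pairs in $R$ are treated symmetrically.

Conversely, let $\theta^*$ relate $v$ and $v'$ if $R(v)$ and $R(v')$ meet the same $\equiv$-classes, and define $\eta^*$ likewise from $L$. Since $\equiv$ does not cross between the halves, its restriction to $L$ is a bisimulation on $L$ that relates only worlds with $\theta^*$-related ports. Hence $\theta^*\subseteq\theta_t$ implies that this restriction is contained in $\equiv^L_{\theta_t}$, and therefore that $\eta^*\subseteq\eta_t$. In the same way, $\eta^*\subseteq\eta_t$ implies that the restriction of $\equiv$ to $R$ is contained in $\equiv^R_{\eta_t}$, and that $\theta^*\subseteq\theta_{t+1}$. Induction on $t$ gives ${\equiv}\subseteq Z$.
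\end{proof}

After this protocol, an announcement splits into two almost independent choices. Let $X$ be one of the halves and let $J\subseteq\{1,\dots,n\}$. We write $\cS^J_*(X)$ for the family of $\equiv$-closed subsets of $X$. We write $\cS^J_G(X)$ for the family of sets $\bigcap_{i\in G}U_i$, where each $U_i\subseteq X$ is closed under $\equiv$ and under the relation $\sim_i$ of $X$, and where, if $b\in G$, the set $U_b$ contains $X(v)$ for $v\in J$ and is disjoint from $X(v)$ for $v\notin J$. The owner of $X$ knows these families, and for every $g$ we have
\begin{equation}\label{split}
\cS_g(L\oplus R)=\bigcup_J\,\{S\cup T\mid S\in\cS^J_g(L),\ T\in\cS^J_g(R)\}.
\end{equation}

We say that a protocol \emph{evaluates} $\varphi$ if at its end each player knows which worlds of his half satisfy $\varphi$ in $L\oplus R$.

\begin{lemma}\label{protocol}
For every formula $\varphi$ with $\qd(\varphi)\le k$ there is $c_\varphi\in\cE_{3k}$ such that, on halves with $n$ ports, $\varphi$ is evaluated by a protocol of cost $c_\varphi(n)$.
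\end{lemma}

\begin{proof}
We use induction on $\varphi$. Proposition symbols, negation and $K_i$ with $i\ne b$ need no further communication, and for a conjunction we run both protocols. For $K_b\psi$, the players evaluate $\psi$ and then tell each other, for every port, whether all their worlds in it satisfy $\psi$. For $\langle\psi\rangle\chi$, they evaluate $\psi$, restrict their halves, and evaluate $\chi$ on the restrictions. In these cases the costs add up, with at most $2n$ extra bits.

Let $\varphi=Q\psi$, with $g$ and $g'$ as in \eqref{general}. Let $\beh$ refer to the protocol for $\psi$, whose cost $c$ is in $\cE_{3k-3}$. The players first run the protocol of Lemma~\ref{bisim}. For $T\subseteq R$, put
\[
B_T=\{(J',\beh(R|(T\cap T')))\mid J'\subseteq\{1,\dots,n\},\ T'\in\cS^{J'}_{g'}(R)\}.
\]
The owner of $R$ sends the set of all pairs $(J,B_T)$ with $T\in\cS^J_g(R)$.

By \eqref{general} and \eqref{split}, a world $w$ of $L$ satisfies $\varphi$ if and only if there are a pair $(J,B)$ in this message and a set $S\in\cS^J_g(L)$ containing $w$ with the following property. For all $(J',\beta)\in B$ and all $S'\in\cS^{J'}_{g'}(L)$ containing $w$, the protocol for $\psi$, run on $L|(S\cap S')$ against the behaviour $\beta$, declares $\psi$ true at $w$. The owner of $L$ can decide this. He then sends the symmetric message.

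There are at most $2^{2^c}$ behaviours, so there are at most $2^n\cdot 2^{2^n\cdot 2^{2^c}}$ possible pairs $(J,B)$. A message takes one bit for each of them, and this number is in $\cE_{3k}$.
\end{proof}

\subsection{The dimension of a formula}

A \emph{board with $n$ ports} is a pair $(\mathfrak L,\mathfrak R)$ consisting of a set of left halves and a set of right halves, all with $n$ ports, such that both sets are closed under restriction. A \emph{rectangle} is a set $\mathfrak A\times\mathfrak B$ with $\mathfrak A\subseteq\mathfrak L$ and $\mathfrak B\subseteq\mathfrak R$. For a world $u$, let
\[
\Vert\varphi\Vert_u=\{(L,R)\in\mathfrak L\times\mathfrak R\mid u\text{ is a world of }L\oplus R\text{ and }L\oplus R,u\models\varphi\}.
\]

\begin{definition}
The \emph{dimension} $\Dim_u(\varphi)$ on a board is the least number of rectangles whose union is $\Vert\varphi\Vert_u$.
\end{definition}

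Equivalent formulas have the same dimension. To control the knowledge operators, we need the surroundings of $u$ to be small and to look the same throughout the board.

\begin{definition}
Every world is \emph{$0$-thin}. A world $u$ is \emph{$(r+1)$-thin} on a board if for every agent $i$ there is a set $C_i(u)$ of at most eight $r$-thin worlds with the following property: whenever $(L,R)\in\mathfrak L\times\mathfrak R$ and $u$ is in $L\oplus R$, the $\sim_i$-class of $u$ consists of those members of $C_i(u)$ that are in $L\oplus R$.
\end{definition}

By induction on $r$, every $(r+1)$-thin world is $r$-thin.

\begin{lemma}\label{estimates}
The following estimates hold on every board with $n$ ports. In (v), $u$ is assumed to be $1$-thin, and $u'$ ranges over $C_i(u)$.
\begin{enumerate}
\item $\Dim_u(\varphi)\le2^{c_\varphi(n)}$.
\item $\Dim_u(\varphi\vee\psi)\le\Dim_u(\varphi)+\Dim_u(\psi)$.
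\item $\Dim_u(\varphi\wedge\psi)\le\Dim_u(\varphi)\Dim_u(\psi)$.
\item $\Dim_u(\neg\varphi)\le2^{\Dim_u(\varphi)}$.
\item $\Dim_u(\hK_i\varphi)\le\sum_{u'}\Dim_{u'}(\varphi)$ and $\Dim_u(K_i\varphi)\le\prod_{u'}(1+\Dim_{u'}(\varphi))$.
\item $\Dim_u(Q\varphi)\le2^{c_0(n)+n}\Dim_u(\varphi)$ if $Q$ is $\Diamond$ or $\langle G\rangle$.
\item $\Dim_u(\langle\psi\rangle\varphi)\le2^{c_\psi(n)}\Dim_u(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection of two rectangles is a rectangle. The presence of a given world depends on one half only, so both its presence and its absence define rectangles.

(i) The pairs with a given transcript form a rectangle. Inside it, membership in $\Vert\varphi\Vert_u$ depends only on the half to which $u$ belongs.

(ii) and (iii) are immediate.

(iv) The complement of $\bigcup_{t\le D}\mathfrak A_t\times\mathfrak B_t$ is the union, over $I\subseteq\{1,\dots,D\}$, of the rectangles
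\[
\Bigl(\mathfrak L\setminus\bigcup_{t\in I}\mathfrak A_t\Bigr)\times\Bigl(\mathfrak R\setminus\bigcup_{t\notin I}\mathfrak B_t\Bigr).
\]
We intersect each of them with the condition that $u$ is present.

(v) Among the pairs in which $u$ is present, $\hK_i\varphi$ holds on the union of the sets $\Vert\varphi\Vert_{u'}$. The formula $K_i\varphi$ holds on the intersection, over $u'$, of the sets $\Vert\varphi\Vert_{u'}\cup\{(L,R)\mid u'\text{ is absent}\}$.

(vi) Fix a transcript $\tau$ of the protocol in Lemma~\ref{bisim}, a set $J$ of ports, and a rectangle $\mathfrak A\times\mathfrak B$ from an optimal cover of $\Vert\varphi\Vert_u$. Let $\mathfrak A'$ consist of the $L\in\mathfrak L$ such that $\tau\in\beh(L)$ and $L|S\in\mathfrak A$ for some $S\in\cS^J_g(L)$, where this family is computed from $L$ and $\tau$. Define $\mathfrak B'$ symmetrically. By \eqref{split} and closure under restriction, the rectangles $\mathfrak A'\times\mathfrak B'$ have union $\Vert Q\varphi\Vert_u$.

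(vii) Argue as in (vi), with a transcript $\tau$ of the protocol for $\psi$. Each half is now restricted to the worlds that satisfy $\psi$ according to $\tau$.
\end{proof}

\begin{remark}
In communication complexity, $\Dim_u$ is the cover number of a relation \cite{kn}. Estimates (ii) and (iii) have the same form as those of Hella et al.\ \cite{hlsv} for the upper dimension in team semantics, where a family of teams is covered by the power sets of its maximal members.
\end{remark}

\begin{proposition}\label{upper}
For every $\varphi\in\Sigma_k$ there are $r\in\mathbb N$ and $f\in\cE_{3k+1}$ such that $\Dim_u(\varphi)\le f(n)$ on every board with $n\ge2$ ports and for every $r$-thin world $u$.
\end{proposition}

\begin{proof}
For $k=0$, use Lemmas~\ref{protocol} and~\ref{estimates}(i). Assume the claim for $k$. By (iv), formulas in $\Sigma_k\cup\Pi_k$ have bounds in $\cE_{3k+2}$. It remains to see that the operations of Definition~\ref{levels} preserve the existence of a bound in $\cE_{3k+4}$.

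For $\vee$ and $\wedge$, use (ii) and (iii) with the larger of the two values of $r$. For $K_i$ and $\hK_i$, increase $r$ by one and use (v), which has at most eight terms. For quantifiers, the factor in (vi) is in $\cE_1$. If $\qd(\psi)\le k$, the factor in (vii) is in $\cE_{3k+1}$. Finally, $[\psi]\chi$ is equivalent to $\neg\psi\vee\langle\psi\rangle\chi$, and (i) bounds the dimension of $\neg\psi$ in $\cE_{3k+1}$.
\end{proof}

\section{Formulas of large dimension}

We now construct, for every $h\ge1$, a formula $\varphi_h$ whose negation has dimension at least $\exp_h(m)$ on boards with $O(m)$ ports, at points that are as thin as we please.

The construction is the same for the three logics. Throughout this section, $\Diamond$ stands for $\Diamond$, $\langle\{a\}\rangle$ or $\coal A$, according to the logic, and $\Box$ is its dual. We use only two properties of this quantifier. It ranges over $\equiv$-closed sets, and its range includes every set defined by a formula $K_a\psi$ with $\psi$ epistemic.

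\subsection{Coloured graphs and loops}

\emph{Colours} are proposition symbols that come in pairs $e,\bar e$, with $\bar{\bar e}=e$. Each pair is declared to be left or right. A \emph{coloured graph} is a finite multigraph without loops in which the two ends of each edge carry the two colours of a pair. An \emph{$e$-edge from $v$ to $v'$} has colour $e$ at $v$ and colour $\bar e$ at $v'$. A walk has \emph{label} $e_1\cdots e_l$ if its $j$th edge is traversed as an $e_j$-edge.

A coloured graph with a distinguished vertex $z_0$ determines a model. Its worlds are the ends of the edges, together with one more world $w_0$ placed at $z_0$. Distinct worlds are $\sim_a$-related if they are the ends of one edge, and $\sim_b$-related if they are at the same vertex. All other agents have the identity relation. Each end satisfies its colour, and $w_0$ satisfies a new symbol $\mathit{root}$. The symbol $\mathit{left}$ holds at $w_0$ and at the ends with left colours. No other symbols hold anywhere.

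An edge is \emph{alive} in a restriction $N$ of this model if both its ends are in $N$, and a walk is alive if its edges are. Put
\[
\go_e\,\varphi:=\hK_b(e\wedge\hK_a(\bar e\wedge\varphi)),\qquad \go_{e_1\cdots e_l}\,\varphi:=\go_{e_1}\cdots\go_{e_l}\,\varphi ,
\]
where the empty word gives $\varphi$ itself. For a nonempty word $\pi$, the formula $\go_\pi\varphi$ holds at $u$ if and only if some alive walk with label $\pi$ leads from the vertex of $u$ to an end that satisfies $\varphi$.

Let $\pi=\pi'e$ be a word whose letters come from distinct pairs. Let $\beta$ be $\top$, or $\go_d\top$ for a colour $d$. We define
\[
\theta:=\hK_a e\wedge\go_{\pi'}\top,\qquad
\lp(\pi,\beta):=\bar e\wedge\Diamond\bigl(\beta\wedge\theta\wedge\Box(\theta\to\go_\pi\top)\bigr).
\]
A set $S$ of worlds of $N$ is \emph{uniform} if it is a union of alive edges, it is defined in $N$ by an epistemic formula, and for $u\in S$ the set of colours that $S$ has at the vertex of $u$ depends only on the colour of $u$.

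\begin{lemma}\label{loop}
Let $u$ be a world of $N$ with colour $\bar e$.
\begin{enumerate}
\item If $N,u\models\lp(\pi,\beta)$, then an infinite alive walk with label $\pi\pi\pi\cdots$ starts at the vertex of $u$, and $\beta$ holds in $N$ after each copy of $\pi$.
\item If $u$ belongs to a uniform set $S$ and $N|S,u\models\beta\wedge\go_\pi\top$, then $N,u\models\lp(\pi,\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $N'$ be a restriction that witnesses the outer quantifier, and let the epistemic formula $\delta$ define the $\equiv$-class of $u$ in $N'$. In $N'$, announce $K_a(\bar e\to\delta)$. This keeps both ends of the edge of $u$, and it keeps all worlds with colours outside $\{e,\bar e\}$. Hence $\theta$ stays true at $u$, and so $\go_\pi\top$ holds afterwards. The last end of the resulting walk has colour $\bar e$ and has survived, so it satisfies $\delta$ in $N'$.

Thus $N',u\models\beta\wedge\go_\pi\delta$. This formula is epistemic, so it holds at every world of $N'$ that satisfies $\delta$. Repeating the step gives the walk. Finally, $\beta$ is preserved from $N'$ to $N$.

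(ii) The set $S$ is definable and closed under $\sim_a$, so it is defined by a formula $K_a\psi$. We take $N|S$ as the witness. Clearly $\beta\wedge\theta$ holds at $u$. By uniformity, having the same colour is a bisimulation on $N|S$.

Let $T$ be an $\equiv$-closed set of $N|S$ such that $u\in T$ and $N|T,u\models\theta$. Both ends of the edge of $u$ are in $T$, whence all $e$-edges of $N|S$ are alive in $N|T$. Let $u'$ be the last end of a walk with label $\pi'$ that starts at the vertex of $u$ and is alive in $N|T$; if $\pi'$ is empty, let $u'=u$. Since $N|S,u\models\go_{\pi'}\go_e\top$, some world with the colour of $u'$ satisfies $\go_e\top$ in $N|S$. Hence $u'$ does so too. The corresponding $e$-edge is alive in $N|T$, so $N|T,u\models\go_\pi\top$.
\end{proof}

\subsection{The models}

Fix $m\ge2$. An \emph{object of rank $0$} is a number in $\{1,\dots,4m\}$. An \emph{object of rank $t+1$} is a nonempty set of objects of rank $t$. Coding iterated power sets by trees is a familiar source of towers of exponentials; see, e.g., \cite{fg}. For objects of equal rank, we define $x\hsh y$ as follows. In rank $0$ it means $x\neq y$. In higher ranks it means that there are $x'\in x$ and $y'\in y$ for which $x'\hsh y'$ fails.

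\begin{lemma}\label{objects}
For every $t$ there are objects $x_i$ and $y_i$ of rank $t$, where $1\le i\le4\exp_t(m)$, such that $x_i\hsh y_j$ if and only if $i\ne j$.
\end{lemma}

\begin{proof}
For $t=0$, let $x_i=y_i=i$. For the step, let $s=\exp_t(m)$, and index the objects of rank $t$ by the pairs in $\{1,\dots,2s\}\times\{0,1\}$. For $\sigma\in\{0,1\}^{2s}$, put
\[
X_\sigma=\{x_{l,\sigma_l}\mid 1\le l\le2s\},\qquad Y_\sigma=\{y_{l,1-\sigma_l}\mid 1\le l\le2s\}.
\]
Then $X_\sigma\hsh Y_\tau$ holds if and only if $\sigma_l=1-\tau_l$ for some $l$, that is, if and only if $\sigma\ne\tau$. Since $s\ge2$, there are $2^{2s}\ge4\cdot2^s$ such pairs of objects.
\end{proof}

Fix also $h,r\ge1$, and let $x$ and $y$ be objects of rank $h$. We build a coloured graph from left colours $p_1,\dots,p_{h+2}$, right colours $q_1,\dots,q_{h+2}$, and a further colour $e^\circ$ on the same side as $e$ for each $e$ among these. All these colours belong to distinct pairs. The $p_j$-edges and $q_j$-edges are the edges of \emph{level} $j$.

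\paragraph{Blocks.} There are \emph{hubs} $z_t$, where $t$ is an integer modulo $2r+2$. Between $z_t$ and $z_{t+1}$ lies \emph{block $t$}. Block $r+1$ is \emph{special}. Its left and right objects are $x$ and $y$, and it has \emph{centres} $c_{r+1,i}$ for $1\le i\le4m$. Every other block $t$ is \emph{ordinary}. Both its objects are the object $\{\cdots\{1\}\cdots\}$ of rank $h$, and it has the single centre $c_{t,1}$.

The left part of block $t$ contains a tree of height $h$ whose root is $z_{t+1}$ and whose other nodes are new vertices. The root stands for the left object. A node of depth $j-1<h$ has one child for each element of the object for which it stands, with a $p_j$-edge from the node to the child. From each leaf that stands for $i$ there is a $p_{h+1}$-edge to $c_{t,i}$. From each centre there is a $p_{h+2}$-edge to $z_t$, called its \emph{left gate}.

The right part is built in the same way from the right object and the colours $q_j$, with the roles of $z_t$ and $z_{t+1}$ exchanged. Thus the two parts have the shapes
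\begin{align*}
z_{t+1}&\xrightarrow{\ p_1\cdots p_h\ }\text{leaf}\xrightarrow{\ p_{h+1}\ }c_{t,i}\xrightarrow{\ p_{h+2}\ }z_t,\\
z_t&\xrightarrow{\ q_1\cdots q_h\ }\text{leaf}\xrightarrow{\ q_{h+1}\ }c_{t,i}\xrightarrow{\ q_{h+2}\ }z_{t+1}.
\end{align*}
The vertices of a block other than its hubs are its \emph{inner} vertices.

\paragraph{Rails.} Let $e$ be $p_j$ or $q_j$. The \emph{anchor} of an $e$-edge from $v$ to $v'$ is $v'$ if $j\le h$, and $v$ if $j>h$. Let $\hat e\in\{e,\bar e\}$ be the colour of the end at the anchor. Every anchor is an inner vertex that meets exactly one $e$-edge. The \emph{rail} of $e$ is a directed cycle of new $e^\circ$-edges that passes once through each anchor of an $e$-edge. It visits all anchors of one block before moving to the next block. The order inside a block is chosen from the object on the side of $e$ alone.

\medskip
Let $M(x,y)$ be the model of this graph, with $w_0$ at $z_0$. Only the hubs and the centres carry ends from both sides. Taking these vertices as ports, we have
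\[
M(x,y)=L(x)\oplus R(y),
\]
where the left half depends only on $x$, the right half depends only on $y$, and the number of ports is $n=4m+4r+3$. Edges that do not meet an inner vertex of the special block are the same for all $x$ and $y$, and we use the same worlds for their ends. Let $\mathfrak G(h,r,m)$ be the board of all restrictions of the halves $L(x)$ and $R(y)$.

\begin{lemma}\label{thin}
The world $w_0$ is $r$-thin on $\mathfrak G(h,r,m)$.
\end{lemma}

\begin{proof}
Give $z_t$ and the inner vertices of block $t$ the position $t$. The positions of adjacent vertices differ by at most one. Hence no edge at a vertex with position between $-(r-1)$ and $r-1$ meets an inner vertex of the special block. The worlds at such a vertex, and their $\sim_a$-partners, are therefore the same for all $x$ and $y$. There are at most eight worlds at the vertex, the maximum being reached at a centre. By induction on $j\le r$, every world whose position is between $-(r-j)$ and $r-j$ is $j$-thin.
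\end{proof}

\subsection{The formulas}

A \emph{state} is a restriction of $M(x,y)$ that contains $w_0$. We write $N\models\varphi$ for $N,w_0\models\varphi$. Consider the words
\[
\lambda=p_1\cdots p_{h+2},\qquad\rho=q_1\cdots q_{h+2},\qquad\mu=\bar p_{h+2}\,q_{h+2}.
\]
A walk with one of these labels crosses one block from hub to hub, in a direction that depends only on the label. A walk with label $\mu$ uses the two gates of one centre. For $\pi\in\{\lambda,\rho,\mu\}$, a state is \emph{$\pi$-open} if every block is crossed by an alive walk with label $\pi$. For $e$ among the $p_j$ and $q_j$, a state is \emph{$e$-intact} if all $e$-edges and all $e^\circ$-edges are alive. We define
\[
\open_\pi:=\hK_b\,\lp(\pi,\top),\qquad
\intact_e:=(\hK_b\hK_a)^{h+1}\hK_b\,\lp(e^\circ,\go_{\hat e}\top).
\]

\begin{lemma}\label{tests}
Let $N$ be a state.
\begin{enumerate}
\item For $\pi\in\{\lambda,\rho,\mu\}$, $N\models\open_\pi$ if and only if $N$ is $\pi$-open.
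\item If $N$ is $\lambda$-open and $\rho$-open, then $N\models\intact_e$ if and only if $N$ is $e$-intact.
\item If $N$ is $\lambda$-open, $\rho$-open and $e$-intact, then for every set of $e$-edges some formula $K_a\psi$, with $\psi$ epistemic, is false exactly at the ends of these edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $N\models\open_\pi$, the infinite walk given by Lemma~\ref{loop}(i) crosses every block.

Conversely, let $N$ be $\pi$-open, where $\pi=e_1\cdots e_l$. Let $S$ be the union of all alive walks with label $\pi$. An end with colour $e_j$ is in $S$ if and only if it satisfies
\[
\go_{\bar e_{j-1}\cdots\bar e_1}\top\wedge\hK_a(\bar e_j\wedge\go_{e_{j+1}\cdots e_l}\top),
\]
and an end with colour $\bar e_j$ is in $S$ if and only if its partner is. So $S$ is definable. At every hub, $S$ has exactly the colours $\bar e_l$ and $e_1$, because all blocks are crossed. At every other vertex that it meets, $S$ has exactly the colours $\bar e_j$ and $e_{j+1}$ for one $j<l$. Thus $S$ is uniform. Apply Lemma~\ref{loop}(ii) to an end of colour $\bar e_l$ in $S$ at $z_0$.

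(ii) Assume that $N\models\intact_e$. The walk given by Lemma~\ref{loop}(i) runs around the whole rail, so the rail is alive. Moreover, $\go_{\hat e}\top$ holds at every anchor, so the unique $e$-edge at that anchor is alive.

Conversely, let $N$ be $e$-intact, and let $S$ consist of the ends of all $e$-edges and $e^\circ$-edges. This set is defined by a disjunction of colours. At an anchor it has the two colours of the rail and $\hat e$. At the other endpoint of an $e$-edge it has only the colour opposite to $\hat e$. So $S$ is uniform, and by Lemma~\ref{loop}(ii) the formula $\lp(e^\circ,\go_{\hat e}\top)$ holds at some world at each anchor. The hub $z_0$ is the root of the left tree of block $-1$ and of the right tree of block $0$. These blocks are ordinary, and $N$ is $\lambda$-open and $\rho$-open. Hence an anchor of an $e$-edge is reached from $z_0$ by an alive walk of at most $h+1$ edges. As the relations are reflexive, $N\models\intact_e$.

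(iii) By symmetry, let $e$ be a left colour. Let $v_0$ be the anchor of the $e$-edge in block $-1$. It is reached from $z_0$ by an alive walk with some label $p_1\cdots p_j$, and no other vertex is reached from $z_0$ with this label. Hence $\omega:=\go_{\bar p_j\cdots\bar p_1}\hK_b\,\mathit{root}$ holds exactly at the worlds at $v_0$. The rail is an alive directed cycle. So, for each anchor $v$ of an $e$-edge, there is $i$ such that $\hat e\wedge(\go_{e^\circ})^i\omega$ holds exactly at the end of the $e$-edge at $v$. Let $\psi$ be the conjunction of the negations of these formulas over the given edges.
\end{proof}

For $0\le j\le h$, a state is \emph{$j$-legal} if it is $\lambda$-open, $\rho$-open, and $e$-intact for all colours $e$ of level greater than $j$. By Lemma~\ref{tests}, the $j$-legal states are exactly those that satisfy
\[
\legal_j:=\open_\lambda\wedge\open_\rho\wedge\bigwedge_{j<i\le h+2}(\intact_{p_i}\wedge\intact_{q_i}).
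\]
We now define
\begin{align*}
\psi_h&:=\Diamond(\open_\lambda\wedge\open_\rho\wedge\neg\open_\mu),\\
\psi_j&:=\Diamond(\legal_{j+1}\wedge\neg\psi_{j+1})\qquad(0\le j<h),
\end{align*}
and $\varphi_h:=\psi_0$. The formula $\varphi_h$ does not depend on $r$ or $m$, and it contains no explicit announcements. In $\APAL$ and $\GAL$ it is equivalent to a formula in $\Sigma_{h+3}$.

In the next lemma, the left and right trees are those of the special block. A node is \emph{reachable} in a state if the tree edges between it and the root of its tree are alive. We apply $\hsh$ to nodes through the objects for which they stand.

\begin{lemma}\label{game}
Let $N$ be a $j$-legal state. Then $N\models\psi_j$ if and only if there are reachable nodes $v$ and $v'$ of depth $j$, in the left and the right tree respectively, such that $v\hsh v'$. In particular, $M(x,y),w_0\models\varphi_h$ if and only if $x\hsh y$.
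\end{lemma}

\begin{proof}
We use downward induction on $j$. Note that a node that is reachable in a restriction of $N$ is reachable in $N$.

Let $j=h$. Assume first that $v$ and $v'$ are reachable leaves that stand for numbers $i\ne i'$. In the special block, delete all left gates except that of $c_{r+1,i}$ and all right gates except that of $c_{r+1,i'}$. By Lemma~\ref{tests}(iii), one announcement of agent $a$ does this. The new state is $\lambda$-open and $\rho$-open. It is not $\mu$-open, since no centre of the special block keeps both its gates. Hence $N\models\psi_h$.

Assume conversely that a state $N'$, obtained by restricting $N$, is $\lambda$-open and $\rho$-open but not $\mu$-open. Both gates of each ordinary block are alive in $N'$. So no centre of the special block has two alive gates. Take alive walks with labels $\lambda$ and $\rho$ across the special block. They pass through reachable leaves and then through different centres. Hence these leaves stand for different numbers.

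Now let $j<h$. Assume that $v\hsh v'$ for reachable nodes of depth $j$. They have children $v_1$ and $v_1'$ for which $v_1\hsh v_1'$ fails. Using Lemma~\ref{tests}(iii), delete all edges of level $j+1$ in the special block except the two that lead to $v_1$ and $v_1'$. Every node has a leaf below it, and all edges of higher levels and their rails are still alive. So the new state is $(j+1)$-legal. Its only reachable nodes of depth $j+1$ are $v_1$ and $v_1'$. By the induction hypothesis it satisfies $\neg\psi_{j+1}$, whence $N\models\psi_j$.

Conversely, let a $(j+1)$-legal restriction $N'$ of $N$ satisfy $\neg\psi_{j+1}$. Since $N'$ is $\lambda$-open and $\rho$-open, the two trees have reachable nodes $v_1$ and $v_1'$ of depth $j+1$. By the induction hypothesis, $v_1\hsh v_1'$ fails. Their parents $v$ and $v'$ are reachable in $N$, and $v\hsh v'$.

The last claim follows because $M(x,y)$ is $0$-legal.
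\end{proof}

\begin{proposition}\label{lower}
On the board $\mathfrak G(h,r,m)$ we have $\Dim_{w_0}(\neg\varphi_h)\ge\exp_h(m)$.
\end{proposition}

\begin{proof}
Take the objects $x_i$ and $y_i$ of rank $h$ from Lemma~\ref{objects}. By Lemma~\ref{game}, the pair $(L(x_i),R(y_j))$ belongs to $\Vert\neg\varphi_h\Vert_{w_0}$ if and only if $i=j$. A rectangle that contains the pairs with indices $(i,i)$ and $(j,j)$ also contains the pair with indices $(i,j)$. Hence a rectangle inside $\Vert\neg\varphi_h\Vert_{w_0}$ contains at most one of the diagonal pairs.
\end{proof}

\section{The hierarchies are strict}

We can now state the two main results.

\begin{theorem}\label{alternation}
Let $\cL$ be $\APAL$ or $\GAL$. For every $k\ge1$, some $\Sigma_k$-formula of $\cL$ is not equivalent on finite models to any $\Pi_k$-formula of $\cL$.
\end{theorem}

\begin{theorem}\label{depth}
Let $\cL$ be $\APAL$, $\GAL$ or $\CAL$. For every $k\ge0$, some $\cL$-formula of quantifier depth $k+1$ is not equivalent on finite models to any $\cL$-formula of quantifier depth at most $k$.
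\end{theorem}

Both follow from a comparison of the upper and lower bounds on the dimension.

\begin{lemma}\label{gap}
If $h\ge3k+2$, then $\neg\varphi_h$ is equivalent neither to a formula in $\Sigma_k$ nor to a formula of quantifier depth at most $k$.
\end{lemma}

\begin{proof}
Suppose that $\neg\varphi_h$ is equivalent to such a formula $\chi$. There are $r\ge1$ and a constant $C$ such that $\Dim_u(\chi)\le\exp_{3k+1}(n^C)$ at every $r$-thin world $u$ of every board with $n\ge2$ ports. For $\chi\in\Sigma_k$ this is Proposition~\ref{upper}. For $\qd(\chi)\le k$ it follows from Lemmas~\ref{protocol} and~\ref{estimates}(i).

Apply the bound to $w_0$ on the boards $\mathfrak G(h,r,m)$. By Lemma~\ref{thin} and Proposition~\ref{lower},
\[
\exp_{3k+1}(2^m)\le\exp_h(m)\le\exp_{3k+1}\bigl((4m+4r+3)^C\bigr)
\]
for all $m\ge2$. This fails for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alternation}]
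Suppose that every $\Sigma_k$-formula is equivalent to a $\Pi_k$-formula. Then the negation of every $\Sigma_k$-formula is equivalent to a $\Sigma_k$-formula. Consider the set of formulas that are equivalent to $\Sigma_k$-formulas. It contains the proposition symbols, and it is closed under $\neg$, $\wedge$, $K_i$ and the quantifiers of $\cL$. Hence it contains $\neg\varphi_h$ for every $h$, contrary to Lemma~\ref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{depth}]
Suppose that every formula of quantifier depth $k+1$ is equivalent to one of depth at most $k$. Then the set of formulas that are equivalent to formulas of depth at most $k$ has the same closure properties as the set in the preceding proof. This again contradicts Lemma~\ref{gap}.
\end{proof}

\begin{corollary}
In $\APAL$ and in $\GAL$, the fragments $\Sigma_k$ and $\Pi_k$ are incomparable in expressive power for every $k\ge1$, and both are strictly less expressive than $\Sigma_{k+1}$. This holds on every class of models, finite or not, that contains the finite S5 models.
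\end{corollary}

\begin{proof}
Apply Theorem~\ref{alternation}, negate the separating formula, and note that $\Sigma_k\cup\Pi_k\subseteq\Sigma_{k+1}$.
\end{proof}

\begin{remark}\label{conventions}
One may prefer to count quantifiers in announced formulas more strictly, by putting $\qd(\langle\psi\rangle\varphi)=\qd(\psi)+\qd(\varphi)$, or by allowing only quantifier-free $\psi$ in Definition~\ref{levels}. This makes the fragments smaller, so Lemma~\ref{gap} remains true for them. As $\varphi_h$ contains no explicit announcements, the proofs of both theorems apply unchanged.
\end{remark}

\begin{remark}
Theorem~\ref{depth} remains true if common knowledge operators $C_G$ are added to the language. They preserve bisimulation invariance, so the ranges of the quantifiers on finite models do not change. It suffices to extend Lemma~\ref{protocol}. If $b\notin G$, then $C_G\psi$ needs no communication beyond that for $\psi$. Otherwise the players keep a list of ports from which a world falsifying $\psi$ can be reached by $G$-steps. In turn, each adds the ports from which he can reach, inside his own half, such a world or a listed port. The list stabilizes after $O(n)$ turns, at a cost of $O(n^2)$ bits.
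\end{remark}

\section{Summary}

We compared fragments of arbitrary public announcement logic, group announcement logic and coalition announcement logic. We proved that each additional level of quantifier nesting increases the expressive power of all three logics, and that each additional alternation increases that of the first two. Finite S5 models with two agents suffice, and for $\GAL$ the hard formulas $\varphi_h$ let only one agent speak. The upper bounds came from compositional estimates for the dimension of a formula on split models. The lower bounds came from a game on two distant trees, whose rules are enforced by periodic cycles.

Several questions remain. The number of proposition symbols in $\varphi_h$ grows with $h$, and we have not shown that a fixed number suffices. Our explicit formulas separate levels only up to a linear gap, so it would be useful to have a concrete formula for each pair of adjacent levels. Finally, does Theorem~\ref{alternation} hold when common knowledge may stand freely between the quantifiers? Thinness gives no control over this operator, and the question appears to be close to the problem of the closed monadic hierarchy.

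\end{document}
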